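\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\En}{\mathcal E}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title[Universality of the Onsager entropy]{Universality of the microcanonical entropy in the Onsager theory of two-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a planar domain of second kind the entropy $S(E)$ of the mean field Microcanonical Variational Principle is not concave. Since the work of Caglioti, Lions, Marchioro and Pulvirenti, its graph has been expected to consist of one concave arc followed by one convex arc. We prove that no law of this sort holds once the domain may have holes. On any compact interval of energies above an explicit threshold, $S$ can be made $C^k$-close to \emph{any} given function, up to an affine term and a vertical scale. Every finite sequence of concave phases, convex phases and first order transitions occurs.

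For every $g\ge0$ we also find an open set of domains with $g$ holes on which the problem is solved at \emph{all} energies. There the entropy maximizer is unique and non degenerate, $S$ is real analytic, and $S$ has exactly $2g+1$ inflection points. In particular a single hole is enough to destroy the expected picture.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction.}

We study the global shape of the entropy in the mean field theory of point vortices \cite{On,clmp1,clmp2}, together with the branch of solutions of the mean field equation which carries it. By a \emph{domain} we mean a smooth, bounded, connected open set $\om\subset\R^2$. Its \emph{holes} are the bounded components of $\R^2\setminus\om$.

Let $G_\om$ denote both the Dirichlet Green function of $-\Delta$ and the associated operator. Let $\mathcal P_\om$ be the set of probability densities on $\om$, and put
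$$
\Sf(\rho)=-\int\rho\log\rho,\qquad \En_\om(\rho)=\frac12\int\rho\,G_\om\rho .
$$
The Microcanonical Variational Principle at energy $E>0$ is
$$
S(E)=\sup\{\Sf(\rho):\ \rho\in\mathcal P_\om,\ \En_\om(\rho)=E\},\eqno{\bf (MVP)}
$$
and its Euler--Lagrange equation is
$$
-\Delta\psi=\frac{e^{\lm\psi}}{\int_\om e^{\lm\psi}}\ \text{ in }\om,\qquad \psi=0\ \text{ on }\partial\om.\eqno{(\mathbf P_\lm)}
$$
The following facts hold on every domain. The first is proved in \cite{clmp2}. For the second see \cite{clmp1,clmp2,suz,CCL}, then \cite{BLin} for domains with holes, and \cite[Lemma 2.4, Proposition 3.1]{B} for the analyticity and the sign of the derivative.

\medskip
\noindent{\bf (MVP1)} For each $E>0$ the supremum is attained. Every maximizer has the form $\rho=e^{\lm\psi}/\int_\om e^{\lm\psi}$, where $\psi=G_\om\rho$ solves $(\mathbf P_\lm)$ for some $\lm\in\R$.

\smallskip
\noindent{\bf (MVP2)} For $\lm<8\pi$, $(\mathbf P_\lm)$ has exactly one solution, and the first eigenvalue of the linearized problem is positive. The corresponding density is the only maximizer of $\Sf+\lm\En_\om$. Its energy is an analytic function of $\lm$ with positive derivative, and maps $(-\infty,8\pi)$ onto an interval $(0,E_{8\pi})$. For $E<E_{8\pi}$ this density is the only solution of the {\bf (MVP)}, and $S'=-\lm$, $S''<0$.

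\begin{definition}
A domain is of {\bf second kind} if $E_{8\pi}<+\infty$. Following \cite{B}, an entropy maximizer $\rho$ is {\bf non degenerate} if
\begin{equation}\label{nd}
\lm\int fG_\om f-\int_\om\frac{f^2}{\rho}<0\quad\text{for all } f\in L^2(\om)\setminus\{0\}\text{ with }\int f=\int\psi f=0 .
\end{equation}
\end{definition}

The maximizers in {\bf (MVP2)} are non degenerate. The problem is to describe $S$ beyond $E_{8\pi}$. It was shown in \cite{clmp2} that $S$ is not concave on domains of second kind. The graph drawn in Figure 4 of that paper is concave up to a certain energy and convex afterwards. Convexity of $S$ means negative specific heat. The question of whether this graph is the right one was taken up in \cite{BdM}.

Bartolucci \cite[Theorem 1.10]{B} derived this graph on strictly starshaped domains under several hypotheses. The set $\mathbb S_\om$ of pairs $(\lm,\psi)$ given by entropy maximizers is assumed to be pathwise connected, the maximizers are assumed to be non degenerate, and further spectral inequalities are imposed. His Theorem 8.1 leaves room for a branch with several bends. Strict convexity at large energy on convex domains was proved in \cite{BJLY}. Benedetto, Caglioti and Nolasco \cite{BCN} constructed dumbbell domains on which $S$ has corners, that is, first order phase transitions. As far as we know, no example was known in which concavity comes back after an interval of convexity.

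Our first result says that on general domains the entropy can have essentially any shape. Let
$$
s_0=1+\log\pi,\qquad E_c=\frac{\log4-1}{8\pi}.
$$

\begin{theorem}\label{thm1}
Let $I\subset(E_c,+\infty)$ be a compact interval, $k\ge1$, $f_+,f_-\in C^k(I)$ and $\delta>0$. There exists $c>0$ such that, for every small $\eps>0$, there is a domain of second kind on which
$$
S=\max\{S_+,S_-\}\quad\text{in }I,
$$
where $S_\pm$ are real analytic and
\begin{equation}\label{univ}
\left\|\frac{S_\pm(E)-s_0+(8\pi+c\eps)E}{\eps}-f_\pm(E)\right\|_{C^k(I)}<\delta .
\end{equation}
At each $E\in I$ with $S_+(E)\ne S_-(E)$ the entropy maximizer is unique and non degenerate.
\end{theorem}

Choosing $f_+=f$ and $f_-=f-1$, we see that $S''$ can be prescribed on $I$, up to a positive factor and an arbitrarily small error. If $f'$ oscillates, then for a single $\lm$ slightly above $8\pi$ the problem $(\mathbf P_\lm)$ has as many solutions as we wish. Each of them is the unique entropy maximizer at its own energy.

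\begin{corollary}\label{cor}
Let $f$ be continuous and piecewise smooth on $I$, with finitely many corners, at each of which $f'$ jumps upwards. Suppose that the zeros of $f''$ are simple and are not endpoints of smooth pieces. Then on some domain of second kind $S$ has in $I$ the same sequence of concave arcs, convex arcs, simple inflection points and corners as $f$.
\end{corollary}

The condition on the corners is necessary. Indeed, if $\rho$ is a maximizer at energy $E$, the competitors $\rho(1+t(\psi-2E))$ provide a smooth function which touches $S$ from below at $E$.

Theorem \ref{thm1} concerns a window of energies. Our second result describes the whole branch.

\begin{theorem}\label{thm2}
For every integer $g\ge0$ there is a domain $\om$ of second kind with exactly $g$ holes such that:
\begin{itemize}
\item[$(i)$] for every $E>0$ the {\bf (MVP)} has exactly one solution, and it is non degenerate;
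\item[$(ii)$] the corresponding pair $(\lm(E),\psi_E)$ is real analytic in $E\in(0,+\infty)$, so that $\mathbb S_\om$ is a single analytic curve and $S$ is real analytic, with $S'=-\lm$;
\item[$(iii)$] $S''$ has exactly $2g+1$ zeros, and they are simple. It is negative before the first zero and positive after the last, and $\lm(E)\to(8\pi)^+$ as $E\to+\infty$.
\end{itemize}
The same holds on every domain sufficiently $C^2$-close to $\om$.
\end{theorem}

Thus there are exactly $g+1$ intervals of negative specific heat. The branch which starts at $\lm=0$ bends exactly $2g+1$ times and consists entirely of entropy maximizers. The connectedness and non degeneracy assumed in \cite{B} both hold on these domains, and yet for $g\ge1$ the expected graph is wrong.

\medskip
The proofs start from two equal disjoint disks. There the maximizers form a curve along which $\lm\equiv8\pi$, and $S$ is affine on $[E_c,+\infty)$. This degeneracy was observed in \cite{BCN}, and dumbbells close to it already appear in \cite{CCL}. Since $S''$ vanishes identically, its sign after a perturbation is decided by the first order term.

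A small hole can only lower the entropy, so holes generate a cone of perturbations rather than a linear space. The key point is that one particular positive distribution of holes changes $S$ by an exact multiple of $E$. It exists because the reciprocals of the harmonic numbers form a moment sequence. Modulo multiples of $E$, the cone is then dense (Lemma \ref{dense}).

Theorem \ref{thm2} needs in addition a perturbation theory which is uniform up to $E=+\infty$. We obtain it by describing the solution near the vortex core through Liouville's formula, in the spirit of \cite{We,Mo}. In these coordinates the blow up limit is a regular point of the branch.

\subsection{\bf The scope of the results and a conjecture.}
The oscillations which we construct have small amplitude, since $\lm$ stays close to $8\pi$. The number of holes in Theorem \ref{thm1} depends on the data. Our counterexamples are not simply connected, so they do not decide the question for the convex or starshaped domains considered in \cite{B}. We expect that the holes are really needed, but we have not proved this.

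\smallskip
\noindent{\bf Conjecture.} {\it On a simply connected domain of second kind, $S$ is concave up to some energy and convex, possibly with corners, from that energy on.}

\medskip
Section \ref{sec2} contains notations and the analysis of two disks. In Section \ref{sec3} we construct two branches of solutions on nearby sets. In Section \ref{sec4} we show that they contain all the entropy maximizers. The effect of small holes is computed in Section \ref{sec5}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{\bf Preliminary results and notations.}\label{sec2}

We identify $\R^2$ with $\mathbb C$ and write $B_s=B_s(0)$. All our open sets lie in $B_4$, and they may be disconnected. Functions are extended by zero, and $L^2=L^2(B_4)$. We have
$$
G_\om(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+\gamma_\om(x,y),\qquad G_\om\ge0,\qquad\gamma_\om\le\frac{\log8}{2\pi}.
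$$
Hence $G_\om$ is bounded from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$, uniformly in $\om$. We use the Brezis--Merle inequality \cite{bm} in the form
\begin{equation}\label{BM}
\int_{B_4}e^{G_\om f}\le C(\theta)\qquad\text{if } f\ge0,\ \int f\le\theta<4\pi .
\end{equation}
We also use the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}. For $\rho\in\mathcal P_\om$ with finite entropy it gives
\begin{equation}\label{HLS}
\Sf(\rho)+8\pi\En_\om(\rho)<s_0+4\pi\iint\gamma_\om(x,y)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
The inequality is strict because the extremals in \cite{CL} are not compactly supported.

For $\lm>0$, setting $u=\lm\psi$ turns $(\mathbf P_\lm)$ into
\begin{equation}\label{Gel}
-\Delta u=\mu e^u\ \text{ in }\om,\qquad u=0\ \text{ on }\partial\om,
\end{equation}
where $\lm=\mu\int_\om e^u$ and $\rho=\mu e^u/\lm$. Put $P=\lm-\frac12\int|\nabla u|^2$. The energy and the entropy of $\rho$ are
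\begin{equation}\label{thermo}
E=\frac{\lm-P}{\lm^2},\qquad \Sf=\log\frac\lm\mu-2\lm E .
\end{equation}
Along a differentiable curve of solutions, \eqref{Gel} gives $\mu\,dP=\lm\,d\mu$, and therefore $d\Sf=-\lm\,dE$.

\medskip
Let $c_\pm=\pm2$, $D_\pm=B_1(c_\pm)$ and $\om_0=D_+\cup D_-$. For $m\in[0,1]$ define
$$
u_m=\begin{cases}-2\log\big(1-m+m|x-c_+|^2\big)&\text{in }D_+,\\ -2\log\big(m+(1-m)|x-c_-|^2\big)&\text{in }D_-.\end{cases}
$$
For $0<m<1$ this solves \eqref{Gel} on $\om_0$ with $\mu=8m(1-m)$. The two disks carry the masses $8\pi m$ and $8\pi(1-m)$, so that $\lm=8\pi$. Moreover
$$\int_{D_+}|\nabla u_m|^2=16\pi(-\log(1-m)-m).$$
Thus the density $\rho_m$ of $u_m$ satisfies
\begin{equation}\label{em}
\En_{\om_0}(\rho_m)=\ee(m):=\frac{-\log(m(1-m))-1}{8\pi},\qquad \Sf(\rho_m)=s_0-8\pi\ee(m),
\end{equation}
and $P=8\pi(2-\log\frac8\mu)$. Note that $E_c=\ee(\frac12)=\min\ee$. We set
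$$
m_\pm(\mu)=\tfrac12\big(1\pm\sqrt{1-\mu/2}\,\big),\qquad \mu^0(E)=8e^{-1-8\pi E},
$$
so that $\ee(m_\pm(\mu^0(E)))=E$ for $E\ge E_c$.

\begin{lemma}\label{two}
Every $\rho\in\mathcal P_{\om_0}$ with finite entropy satisfies $\Sf(\rho)+8\pi\En_{\om_0}(\rho)\le s_0$. Equality holds only if $\rho=\rho_m$ for some $m\in(0,1)$.
\end{lemma}

\begin{proof}
Write $\rho=m\rho_++(1-m)\rho_-$ with $\rho_\pm\in\mathcal P_{D_\pm}$. Up to a function of $m$, the functional equals
$$
m\big[\Sf(\rho_+)+8\pi m\,\En_{D_+}(\rho_+)\big]+(1-m)\big[\Sf(\rho_-)+8\pi(1-m)\En_{D_-}(\rho_-)\big].
$$
For fixed $m\in(0,1)$, {\bf (MVP2)} on each disk shows that the only maximizer is $\rho_m$. Its value is $s_0$ by \eqref{em}.

For $m\in\{0,1\}$ we use \eqref{HLS}. On the unit disk $\gamma(x,y)=-\frac1{2\pi}\Rea\sum_{n\ge1}x^n\bar y^n/n$, so the double integral is nonpositive.
\end{proof}

For $r\in(0,\frac14)$ let $\mathcal O_r$ be the class of smooth open sets $\om\Subset B_4$ which contain the closed disks $\overline{B_{3r}(c_\pm)}$. Put
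$$
d(\om,\om')=\|G_\om-G_{\om'}\|_{L^2\to L^2}+|\om\,\triangle\,\om'|^{1/2}.
$$
Let $U_\delta$ be the $\delta$-neighbourhood of $\Sigma=\overline{\om_0}\cup[-1,1]$. We write $\om_n\to\om_0$ if $d(\om_n,\om_0)\to0$ and if, for each $\delta>0$, $\om_n\subset U_\delta$ for all large $n$.

\section{\bf Two analytic branches up to infinite energy.}\label{sec3}

In this section $r\in(0,\frac14)$ and $\mu_0\in(0,2)$ are fixed, and constants may depend on them.

\begin{proposition}\label{branch}
There exist $d_0,C>0$ and a convex complex neighbourhood $W\Subset\{|\mu|<2\}$ of $[0,\mu_0]$ with the following property. Every $\om\in\mathcal O_r$ with $d(\om,\om_0)<d_0$ carries two analytic curves $u^\pm_{\om,\mu}$, $0<\mu\le\mu_0$, of solutions of \eqref{Gel}. They reduce to $u_{m_\pm(\mu)}$ when $\om=\om_0$. If $\om'$ is another such set, then:
\begin{itemize}
\item[$(i)$] the operator $-\Delta-\mu e^{u}$ has trivial kernel in $H^1_0(\om)$ at $u=u^\pm_{\om,\mu}$;
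\item[$(ii)$] for $\mu\in[\mu_0/2,\mu_0]$ we have $\|u^\pm_{\om,\mu}\|_\infty\le C$ and $\|u^\pm_{\om,\mu}-u^\pm_{\om',\mu}\|_2\le Cd(\om,\om')$;
\item[$(iii)$] the function $R^\pm_\om(\mu)=\frac1{8\pi}P(u^\pm_{\om,\mu})-2+\log\frac8\mu$ extends holomorphically to $W$, and
$$R^\pm_{\om_0}=0,\qquad\sup_W|R^\pm_\om-R^\pm_{\om'}|\le Cd(\om,\om');$$
\item[$(iv)$] let $\om_n\in\mathcal O_r$ with $d(\om_n,\om_0)\to0$, and let $u_n$ solve \eqref{Gel} on $\om_n$ with $0<\mu_n\to\mu\in[0,\mu_0)$. Suppose that outside $B_r(c_\pm)$ the functions $u_n$ are uniformly bounded and converge in $L^2$ to $u_{m_\pm(\mu)}$. Then $u_n=u^\pm_{\om_n,\mu_n}$ for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat the sign $+$, using the coordinate $z=x-c_+$. Let $B=\{|z|<2r\}$, and let $\chi\in C_c^\infty(B)$ be equal to $1$ for $|z|\le r$.

\smallskip
{\it Step 1: solutions in $B$.} Let $\mathcal A$ be the space of holomorphic functions in $L^2(B)$. For small $Q\in\mathcal A$ let $y_1,y_2$ solve $y''=Qy$, with $(y_1,y_1')(0)=(1,0)$ and $(y_2,y_2')(0)=(0,1)$. The double primitive is bounded from $\mathcal A$ to $H^2(B)\subset L^\infty(B)$. By a Neumann series, $y_1,y_2\in H^2(B)$ therefore depend analytically on $Q$.

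For $h\in\R^4$ put
$$
v=h_0|y_1|^2+h_3|y_2|^2+2\Rea\big((h_1+ih_2)y_2\bar y_1\big),\qquad \det h=h_0h_3-h_1^2-h_2^2 .
$$
The Wronskian of $y_1,y_2$ is $1$, so $vv_{z\bar z}-|v_z|^2=\det h$. Hence, wherever $v>0$, the function $U=-2\log v$ solves $-\Delta U=8(\det h)e^U$.

Conversely, let $-\Delta u=\mu e^u$ near $\overline B$. Then $Q=\frac14u_z^2-\frac12u_{zz}$ is holomorphic, and $v=e^{-u/2}$ solves $v_{zz}=Qv$. A real, real analytic solution of this equation is determined by $v,v_z,v_{z\bar z}$ at $0$. So $v$ has the above form, with $8\det h=\mu$.

\smallskip
{\it Step 2: the matching problem.} Consider $(Q,h,f)\in\mathcal A\times\R^4\times L^2(B_4\setminus B)$ such that $v>0$ for $r\le|z|\le2r$. Define
$$
g=-\Delta\big((1-\chi)U\big)\ \text{ in }B,\qquad g=\mu f\ \text{ outside }B,\qquad w=G_\om g,
$$
$$
\Psi_\om(Q,h,f;\mu)=\big((w-U)|_{\partial B},\ 8\det h-\mu,\ f-1_\om e^w\big).
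$$
This map takes values in $H^{3/2}(\partial B)\times\R\times L^2(B_4\setminus B)$.

At a zero of $\Psi_\om$, the function $w-(1-\chi)U$ is harmonic in $B$ and zero on $\partial B$, so it vanishes. If $\mu>0$, the Hermitian form given by $h$ is positive definite, and so $v>0$ in $B$. Then $u=w+\chi U$ solves \eqref{Gel}, with mass $\lm=\int g$. Conversely, by Step 1, a solution of \eqref{Gel} with small $Q$ gives a zero of $\Psi_\om$.

For $\om=\om_0$ and $\mu\in[0,\mu_0]$ we have the zeros
$$
Z_0(\mu)=\big(0,\ (1-m,0,0,m),\ 1_{\om_0}e^{u_m}\big),\qquad m=m_+(\mu).
$$
They are analytic in $\mu$ up to and including $\mu=0$, where $v=|z|^2$.

All the maps above are real analytic. They extend holomorphically to a fixed neighbourhood of this compact curve in the complexified space, with bounds independent of $\om\in\mathcal O_r$. On that neighbourhood
\begin{equation}\label{lip}
\|\Psi_\om-\Psi_{\om'}\|\le Cd(\om,\om').
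\end{equation}
For the first component this holds because $(G_\om-G_{\om'})g$ is harmonic in $\{|z|<3r\}$. For the third it holds because $w$ is uniformly bounded.

\smallskip
{\it Step 3: the linearization at $Z_0(\mu)$ is invertible.} Dots denote variations at fixed $\mu$. If $\dot Q=\sum_{n\ge2}q_nz^{n-2}$, then $\dot U=-2\dot v/v$, where $v=1-m+m|z|^2$ and
\begin{multline}\label{vdot}
\dot v=\dot h_0+\dot h_3|z|^2+2\Rea\big[(\dot h_1+i\dot h_2)z\big]\\
+2\Rea\sum_{n\ge2}q_nz^n\Big(\frac{1-m}{n(n-1)}+\frac{m|z|^2}{n(n+1)}\Big).
\end{multline}
Thus $\dot Q\mapsto\dot U|_{\partial B}$ is an isomorphism of $\mathcal A$ onto the Fourier modes $|n|\ge2$ of $H^{3/2}(\partial B)$. Consequently $(\dot Q,\dot h)\mapsto(\dot U|_{\partial B},(\det h)\dot{}\,)$ is Fredholm of index zero.

In $B$ we have $g=8(1-\chi)(\det h)v^{-2}+2\nabla\chi\cdot\nabla U+U\Delta\chi$, so $\dot g|_B$ depends compactly on $(\dot Q,\dot h)$. The third component of the linearization is $\dot f$ plus a compact term. Modulo compact operators the linearization is therefore triangular, and it is Fredholm of index zero.

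Take an element of its kernel. Then $m\dot h_0+(1-m)\dot h_3=0$. The function $\phi=\dot w+\chi\dot U$ equals $\dot U$ in $B\setminus\{0\}$, solves $-\Delta\phi=\mu e^{u_m}\phi$ in $\om_0\setminus\{c_+\}$, and vanishes on $\partial\om_0$.

In $D_+$ each Fourier mode of $\phi$ solves a linear ordinary differential equation. So it is given by \eqref{vdot} up to $|z|=1$. The boundary condition forces $q_n=0$, $\dot h_1=\dot h_2=0$ and $\dot h_0+\dot h_3=0$. Since $m>\frac12$, we get $\dot h=0$.

On $\overline{D_-}$ the linearized equation has the positive solution
$$\frac{m-(1-m)|x-c_-|^2}{m+(1-m)|x-c_-|^2}.$$
Hence $\phi=0$ in $D_-$ too, and $\dot f=0$.

\smallskip
{\it Step 4: conclusion.} We apply the contraction principle, using Step 3, \eqref{lip} and the compactness of $[0,\mu_0]$. We obtain $W$, $d_0$ and $\eta_0>0$ such that, for $\mu\in W$, the map $\Psi_\om(\cdot\,;\mu)$ has exactly one zero $Z_\om(\mu)$ within distance $\eta_0$ of $Z_0(\mu)$. This zero is holomorphic in $\mu$ and real for real $\mu$. The linearization at it is invertible, and $\|Z_\om-Z_{\om'}\|\le Cd(\om,\om')$. This defines $u^+_{\om,\mu}$. It also gives $(ii)$, because $v$ is bounded below in $B$ for $\mu\ge\mu_0/2$ if $d_0$ is small.

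Suppose that $-\Delta\phi=\mu e^u\phi$ with $\phi\in H_0^1(\om)$. Then $\dot Q=\frac12(u_z\phi_z-\phi_{zz})$ is holomorphic in $B$, and $\dot v=-v\phi/2$ solves $\dot v_{zz}=Q\dot v+\dot Qv$. As in Step 1, $\phi$ comes from an element of the kernel of the linearization. This proves $(i)$.

The mass $\lm_\om(\mu)=\int g$ is holomorphic in $W$, and $|\lm_\om-\lm_{\om'}|\le Cd(\om,\om')$. At $\mu=0$ we have $\det h=0$. So $v=|y|^2$ with $y$ holomorphic and close to $z$, and $y$ has exactly one zero in $B$. Therefore $\lm_\om(0)=-\int_{\partial B}\partial_\nu U=8\pi$. Since $\mu P'=\lm$, we have
\begin{equation}\label{lamR}
\lm=8\pi(1+\mu R').
\end{equation}
It follows that $R'$ is holomorphic in $W$ and Lipschitz with respect to $d$. By $(ii)$ and $P=\lm-\frac\mu2\int ue^u$, the value $R(\mu_0)$ is Lipschitz as well. This proves $(iii)$.

In $(iv)$, elliptic estimates give $C^2_{\rm loc}$ convergence in $\{r<|z|<3r\}$. So $Q_n\to0$ on $\partial B$, and then in $B$ by the maximum principle. The functions $1,\Rea z,\operatorname{Im}z,|z|^2$ are linearly independent on any annulus, so $h_n\to(1-m,0,0,m)$. Finally $1_{\om_n}e^{u_n}\to1_{\om_0}e^{u_m}$ in $L^2(B_4\setminus B)$. For large $n$ the corresponding zero is within distance $\eta_0$ of $Z_0(\mu_n)$, and $(iv)$ follows.
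\end{proof}

\begin{lemma}\label{param}
Fix $E_1>E_c$ with $\mu^0(E_1)<\mu_0$, and let $R=R^\pm_\om$. If $\kappa=\|R\|_{C^2([0,\mu_0])}$ is small, the energy of $u^\pm_{\om,\mu}$ has negative derivative in $\mu$. It takes each value $E\ge E_1$ exactly once, at a point $\mu(E)$. The entropy $S_\pm(E)$ at that point is analytic, $S_\pm'=-\lm$, and
\begin{equation}\label{Spm}
S_\pm(E)=s_0-8\pi E+R(\mu^0(E))+O(\kappa^2)\quad\text{uniformly for }E\ge E_1 .
\end{equation}
If $u^\pm_{\om,\mu(E)}$ gives an entropy maximizer, this maximizer is non degenerate.
\end{lemma}

\begin{proof}
Put $\eta=\mu R'$. By \eqref{thermo} and \eqref{lamR},
\begin{equation}\label{Emu}
8\pi E=\frac{\log\frac8\mu-1+\eta-R}{(1+\eta)^2},\qquad
\Sf+8\pi E=\log\frac{8\pi(1+\eta)}{\mu}-8\pi(1+2\eta)E .
\end{equation}
We have $|\eta|+|\mu\eta'|\le C\kappa\mu$, and $\mu\log\mu$ is bounded. Therefore
$$
8\pi E=\log\tfrac8\mu-1+O(\kappa),\quad 8\pi\mu\frac{dE}{d\mu}=-1+O(\kappa),\quad \Sf+8\pi E=s_0+R+O(\kappa^2).
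$$
In particular $\mu(E)=\mu^0(E)(1+O(\kappa))$, and \eqref{Spm} follows.

At a maximizer the form in \eqref{nd} is nonpositive on the constrained space. If it vanishes at $f$, then $f/\rho=\lm G_\om f+\dot\lm\psi-\alpha$ for some constants $\dot\lm,\alpha$. The function $\dot u=\lm G_\om f+\dot\lm\psi$ then solves
$$
-\Delta\dot u=\lm f+\dot\lm\rho=\mu e^u(\dot u+t),\qquad t=\dot\lm/\lm-\alpha .
$$
By Proposition \ref{branch}$(i)$, $\dot u=t\mu\,\partial_\mu u$, so $\lm f+\dot\lm\rho=t\mu\,\partial_\mu(\lm\rho)$. Integrating, we find $\dot\lm=t\mu\,\partial_\mu\lm$, and hence $f=t\mu\,\partial_\mu\rho$. Now $0=\int\psi f=t\mu\,dE/d\mu$ gives $t=0$, so $f=0$.
\end{proof}

\section{\bf The entropy maximizers lie on the two branches.}\label{sec4}

\begin{proposition}\label{max}
Let $\om_n\in\mathcal O_r$ be domains with $\om_n\to\om_0$, and let $E_1$ be as in Lemma \ref{param}. For large $n$, every entropy maximizer on $\om_n$ with energy $E\ge E_1$ lies on one of the two branches of Proposition \ref{branch}. In particular $S=\max\{S_+,S_-\}$ on $[E_1,+\infty)$.
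\end{proposition}

\begin{proof}
Let $\rho_n$ be a maximizer with energy $E_n\ge E_1$, and let $\lm_n,\psi_n$ be as in {\bf (MVP1)}. It is enough to check the hypotheses of Proposition \ref{branch}$(iv)$ along a subsequence.

The energy of the uniform density on $\om_n$ tends to $\frac1{32\pi}<E_c$. So $\lm_n>0$ by {\bf (MVP2)}, and $u_n=\lm_n\psi_n$ solves \eqref{Gel} for some $\mu_n>0$. By \eqref{Spm},
\begin{equation}\label{low}
\Sf(\rho_n)+8\pi E_n\ge s_0-o(1).
\end{equation}

{\bf CASE 1: $E_n\to E<+\infty$.} By \eqref{low}, $\int\rho_n\log\rho_n$ is bounded. So $\rho_n\rightharpoonup\rho\in\mathcal P_{\om_0}$ weakly in $L^1$ along a subsequence.

Split $\rho_n=\rho_n'+\rho_n''$, where $\rho_n''=\rho_n1_{\{\rho_n>K\}}$ has mass at most $\theta=C/\log K$. Applying \eqref{HLS} to the normalization of $\rho_n''$ gives $\En_{\om_n}(\rho_n'')\le C\theta$. If $\rho'$ is a weak $L^2$ limit of $\rho_n'$, the same bound holds for $\rho-\rho'$ on $\om_0$.

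Now $G_{\om_n}$ converges in norm to the compact operator $G_{\om_0}$, and $\sqrt{\En}$ is a seminorm. Letting $n\to\infty$ and then $K\to\infty$, we obtain $\En_{\om_0}(\rho)=E$ and $\psi_n\to\psi:=G_{\om_0}\rho$ in $L^2$. By \eqref{low}, the upper semicontinuity of $\Sf$ and Lemma \ref{two}, we get $\rho=\rho_m$ with $\ee(m)=E$. Say $m>\frac12$.

Next we bound $\lm_n$. Let $A$ be a small disk centred at $c_+$ and let $N_n=\int_{\om_n}e^{u_n}$. Jensen's inequality gives
$$
\frac{\lm_n}{|A|}\int_A\psi_n-\log N_n\le-\log|A|,\qquad 2\lm_nE_n-\log N_n=-\Sf(\rho_n)\ge-\log|B_4| .
$$
Hence $\lm_n\big(|A|^{-1}\int_A\psi_n-2E_n\big)\le C$. The bracket has a positive limit if $A$ is small, because $\psi(c_+)=\max\psi>\int\rho\psi=2E$. So $\lm_n$ is bounded.

By \eqref{BM}, applied to $2\lm_n\rho_n''$ with $K$ large, $e^{u_n}$ is bounded in $L^2$. Since $\mu_n\le\lm_n/|\om_n|$, the functions $u_n$ are bounded in $L^\infty$. If $\lm_n\to\lm$, then $\rho_m$ is proportional to $e^{\lm\psi}$, so $\lm=8\pi$. Thus $u_n\to u_m$ in $L^2$ and $\mu_n\to\mu^0(E)<\mu_0$, as required.

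\smallskip
{\bf CASE 2: $E_n\to+\infty$.} We may assume that $\rho_n$ converges weakly as measures.

Suppose that the limit is not a Dirac mass. Then there are $s>0$ and $\theta<1$ such that $\int_{B_s(y)}\rho_n\le\theta$ for all $y$ and all large $n$. Choose $\alpha\in(2\theta,2)$. We integrate Young's inequality
$$\alpha\rho_n(y)\log\frac1{|x-y|}\le\rho_n(y)\log_+\rho_n(y)+|x-y|^{-\alpha}$$
against $\rho_n(x)$ over $\{|x-y|<s\}$. This gives $8\pi E_n\le-\frac{2\theta}{\alpha}\Sf(\rho_n)+C$, which contradicts \eqref{low}. Hence $\rho_n\rightharpoonup\delta_q$ for some $q\in\Sigma$.

For large $n$ we have $G_{\om_n}\le G_{U_\delta}$. So \eqref{HLS} on $U_\delta$ and \eqref{low} give $\gamma_{U_\delta}(q,q)\ge0$. In other words, the simply connected set $U_\delta$ has conformal radius at least $1$ at $q$. As $\delta\to0$, this radius tends to $0$ if $q\notin\om_0$, by Koebe's theorem. It tends to $1-|q-c_\pm|^2$ if $q\in D_\pm$, by Carath\'eodory's kernel theorem. So $q=c_\pm$. Say $q=c_+$.

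Let $X=\chi(x)(x-c_+)$, with $\chi$ as in Section \ref{sec3}. Since $\nabla\rho_n=\lm_n\rho_n\nabla\psi_n$,
\begin{multline*}
\int\rho_n\operatorname{div}X=\lm_n\iint\Big[\frac{(X(x)-X(y))\cdot(x-y)}{4\pi|x-y|^2}\\
-X(x)\cdot\nabla_x\gamma_{\om_n}(x,y)\Big]\rho_n(x)\rho_n(y)\,dx\,dy.
\end{multline*}
By the maximum principle, $\gamma_{\om_n}(x,y)$ is uniformly bounded for $|x-c_+|\le\frac52r$. It is harmonic in $x$, so its gradient is bounded on the support of $X$. The identity becomes $2+o(1)=\lm_n(\frac1{4\pi}+o(1))$, that is, $\lm_n\to8\pi$.

The mass of $\rho_n$ outside $B_{r/4}(c_+)$ tends to zero. Since $u_n\ge0$, this forces $\mu_n\to0$. By \eqref{BM} it also shows that $e^{u_n}$ is bounded in $L^2$ outside $B_{r/2}(c_+)$. Hence $u_n$ is uniformly bounded outside $B_r(c_+)$.

Finally, $(G_{\om_n}-G_{\om_0})(\cdot,y)$ is harmonic in $y\in B_{3r}(c_+)$. By the mean value property its $L^2$ norm is at most $Cd(\om_n,\om_0)$ for $y\in B_r(c_+)$. Therefore $u_n\to8\pi G_{\om_0}(\cdot,c_+)$ in $L^2$. This limit is $u_m$ with $m=1=m_+(0)$, as required.
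\end{proof}

\section{\bf The effect of small holes.}\label{sec5}

Fix finitely many distinct points $x_j\in\om_0\setminus\{c_+,c_-\}$, weights $k_j>0$, and numbers $a,b\ge0$. We assume that either $a=b=0$, or all the $x_j$ lie in $D_+$. Choose $r\in(0,\frac14)$ such that $3r<|x_j-c_\pm|$ for all $j$.

Let $\om^1_\eps$ be $\om_0$ minus the closed disks with centres $x_j$ and radii $e^{-1/(2k_j\eps)}$. Let $\om^2_\eps$ be obtained from $\om^1_\eps$ by replacing $D_-$ with the concentric disk of area $\pi(1-a\eps)$, and by adding the disk of area $\pi b\eps$ centred at $0$. If $a=b=0$, then $\om^2_\eps=\om^1_\eps$. Finally, let $\om_\eps\in\mathcal O_r$ be any \emph{connected} set such that
\begin{equation}\label{real}
d(\om_\eps,\om^2_\eps)<\eps^2,\qquad \om_\eps\Subset U_{\eps^{1/3}} .
\end{equation}

Such domains exist, with one hole for each $x_j$. It suffices to join the components of $\om^2_\eps$ by channels of small width $t$ along the real axis, and to round the corners. Indeed, let $\om^t$ be the resulting domain and let $f_t\rightharpoonup f$ in $L^2$ as $t\to0$. Any weak $H^1_0(B_4)$ limit of $G_{\om^t}f_t$ vanishes outside the smooth set $\om^2_\eps$ and solves $-\Delta z=f$ in it. So the limit is $G_{\om^2_\eps}f$. By compactness, $d(\om^t,\om_\eps^2)\to0$. The conditions \eqref{real} are stable under small $C^2$ perturbations of $\om_\eps$.

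Put $y_j=1-|x_j-c_\pm|^2$ if $x_j\in D_\pm$, and define
\begin{multline}\label{Theta}
\Theta(m)=\sum_{x_j\in D_+}k_j\log^2(1-y_jm)+\sum_{x_j\in D_-}k_j\log^2\big(1-y_j(1-m)\big)\\
+a(1-m)-b\,m(1-m).
\end{multline}

\begin{proposition}\label{first}
As $\eps\to0$ we have $\om_\eps\to\om_0$ and, for every $k$,
$$
\eps^{-1}R^\pm_{\om_\eps}(\mu)\to-\Theta(m_\pm(\mu))\quad\text{in }C^k([0,\mu_0]).
$$
The convergence is uniform with respect to the choice of $\om_\eps$ in \eqref{real}.
\end{proposition}

\begin{proof}
Write $G_0=G_{\om_0}$ and $G_\eps=G_{\om^1_\eps}$. We first recall the classical expansion of $G_\eps$ (cf. \cite{Oz}). For $\|f\|_2\le1$ the function $z=G_0f$ is bounded in $C^{1/2}$. Put
$$
z_\eps=z-4\pi\eps\sum_jk_jz(x_j)G_0(\cdot,x_j).
$$
On the boundary of the $j$-th hole $4\pi\eps k_jG_0(\cdot,x_j)=1+O(\eps)$, so $z_\eps=O(\eps)$ there. By the maximum principle, $|G_\eps f-z_\eps|\le C\eps^2\sum_jG_0(\cdot,x_j)$ in $\om^1_\eps$. The holes have exponentially small area, and so
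\begin{equation}\label{oz}
G_\eps f=G_0f-4\pi\eps\sum_jk_j(G_0f)(x_j)\,G_0(\cdot,x_j)+O(\eps^2)\quad\text{in }L^2 .
\end{equation}
In particular $d(\om_\eps^1,\om_0)=O(\eps)$, and it follows that $\om_\eps\to\om_0$.

Fix $\mu\in[\mu_0/2,\mu_0]$ and put $m=m_\pm(\mu)$. Let $u=u^\pm_{\om^1_\eps,\mu}$, $V=\mu1_{\om^1_\eps}e^{u}$ and $V_0=\mu1_{\om_0}e^{u_m}$. Since $u=G_\eps V$ and $u_m=G_0V_0$, we have the identity
$$
P(u)-P(u_m)=\int\Big[V-V_0-\frac{V+V_0}{2}(u-u_m)\Big]+\frac12\int V\,(G_\eps-G_0)V_0 .
$$
The bracket is $O(|u-u_m|^3)$ in $\om_\eps^1$ and is bounded in the holes. By Proposition \ref{branch}$(ii)$ its integral is $O(\eps^2)$, and $\|V-V_0\|_2=O(\eps)$. Thus \eqref{oz} gives
$$
R^\pm_{\om^1_\eps}(\mu)=-\frac\eps4\sum_jk_j\,u_m(x_j)^2+O(\eps^2).
$$
Here $\frac14u_m(x_j)^2$ equals $\log^2(1-y_jm)$ if $x_j\in D_+$, and $\log^2(1-y_j(1-m))$ if $x_j\in D_-$.

By Proposition \ref{branch}$(iii)$, the functions $\eps^{-1}R^\pm_{\om_\eps^1}$ are uniformly bounded in $W$. Vitali's theorem then gives convergence in $C^k([0,\mu_0])$. This accounts for the two sums in \eqref{Theta}.

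Suppose now that $(a,b)\ne(0,0)$, so that $D_-$ has no holes. The components of $\om^2_\eps$ do not interact in \eqref{Gel}. By Proposition \ref{branch}$(iv)$, for $\mu$ in a compact subinterval of $(\mu_0/2,\mu_0)$ and small $\eps$, the solution $u^\pm_{\om^2_\eps,\mu}$ coincides with $u^\pm_{\om^1_\eps,\mu}$ in the perforated disk. In the other two disks it is an explicit radial solution.

By scaling, a disk of area $\pi s$ behaves like the unit disk with parameter $s\mu$. On the unit disk the two solutions satisfy $\mu P'=8\pi m_\pm(\mu)$. Hence
\begin{align*}
R^\pm_{\om^2_\eps}(\mu)-R^\pm_{\om^1_\eps}(\mu)&=\int_1^{1-a\eps}m_\mp(s\mu)\frac{ds}s+\int_0^{b\eps}m_-(s\mu)\frac{ds}s\\
&=-a\eps\,m_\mp(\mu)+\frac{b\eps\mu}{8}+O(\eps^2).
\end{align*}
By analytic continuation this holds throughout $W$. Since $m_\mp=1-m_\pm$ and $\mu/8=m_\pm(1-m_\pm)$, it gives the last two terms in \eqref{Theta}.

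Finally, $R^\pm_{\om_\eps}-R^\pm_{\om^2_\eps}=O(\eps^2)$ in $W$, by \eqref{real} and Proposition \ref{branch}$(iii)$.
\end{proof}

Combining this with Lemma \ref{param} and Proposition \ref{max}, we find that for small $\eps$ the entropy of $\om_\eps$ is $\max\{S_+,S_-\}$ on $[E_1,+\infty)$, where
\begin{equation}\label{main}
\frac{S_\pm(E)-s_0+8\pi E}{\eps}\to-\Theta\big(m_\pm(\mu^0(E))\big)\quad\text{uniformly on }[E_1,+\infty).
\end{equation}
The convergence also holds in $C^k$ on compact intervals. Indeed, the derivative of the left hand side is $-8\pi\eps^{-1}\mu R'(\mu)$ at $\mu=\mu(E)$, and $\mu(\cdot)\to\mu^0$ in $C^k_{\rm loc}$ by \eqref{Emu}.

\section{\bf The proof of Theorem \ref{thm1}.}\label{sec6}

For $0<y<1$ let $F_y(m)=\log^2(1-ym)$ and $\widetilde F_y(m)=F_y(1-m)$. Let $\mathcal C$ be the cone of finite linear combinations of these functions with positive coefficients. Every element of $\mathcal C$ has the form \eqref{Theta} with $a=b=0$.

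\begin{lemma}\label{dense}
Let $J\subset(0,1)$ be a compact interval. Then $\ee$ belongs to the closure of $\mathcal C$ in $C^k(J)$, and $\mathcal C+\R\ee$ is dense in $C^k(J)$.
\end{lemma}

\begin{proof}
The function $H(s)=\sum_{n\ge1}\big(\frac1n-\frac1{n+s}\big)$ is positive on $(0,+\infty)$ and has a completely monotone derivative. Hence $1/H$ is completely monotone. By Bernstein's theorem (for both facts see \cite[Theorems 1.4 and 3.7]{SSV}) there is a positive measure $\nu$ on $(0,1]$ such that
$$
\frac1{H(s)}=\int y^s\,d\nu(y),\qquad s>0 .
$$
Since $H(+\infty)=+\infty$, $\nu$ has no atom at $1$. Since $H(0)=0$, $\nu$ has infinite mass, while $\int y\,d\nu=1$. So the support of $\nu$ accumulates at $0$.

We have the expansion
\begin{equation}\label{series}
F_y(m)=\sum_{n\ge2}\frac{2H(n-1)}{n}\,y^nm^n .
\end{equation}
Integrating term by term, we obtain
$$\int F_y(m)\,\frac{d\nu(y)}{2y}=\sum_{n\ge2}\frac{m^n}n=-\log(1-m)-m.$$
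Adding the same identity at $1-m$ gives
\begin{equation}\label{key}
\int\big(F_y+\widetilde F_y\big)\frac{d\nu(y)}{2y}=8\pi\ee .
\end{equation}
The integral converges in $C^k(J)$, because the norms of $F_y$ and $\widetilde F_y$ are $O(y^2)$. This proves the first claim.

Suppose that the convex cone $\mathcal C+\R\ee$ is not dense. By the Hahn--Banach theorem there is a continuous linear functional $T\neq0$ on $C^k(J)$ with $T\ge0$ on $\mathcal C$ and $T\ee=0$. Applying $T$ to \eqref{key}, we find that $TF_y=0$ for all $y\in(0,1)$ in the support of $\nu$.

The function $y\mapsto TF_y$ is analytic near $y=0$, so it vanishes identically there. By \eqref{series}, $T(m^n)=0$ for all $n\ge2$. Since $0\notin J$, these monomials span a dense subspace of $C^k(J)$. Thus $T=0$, a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm1}]
The maps $E\mapsto m_\pm(\mu^0(E))$ are diffeomorphisms of $I$ onto two disjoint intervals. These are contained in a compact interval $J\subset(0,1)$. Choose $F\in C^k(J)$ such that $F(m_\pm(\mu^0(E)))=-f_\pm(E)$ on $I$.

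By Lemma \ref{dense} there are $\Theta\in\mathcal C$ and $c\in\R$ such that $\Theta-c\ee$ is as close to $F$ as we wish. Adding to $\Theta$ a good approximation of a large multiple of $\ee$, we can also arrange that $c>\delta+\max_\pm\|f_\pm'\|_\infty$.

Take $E_1=\min I$ and $\mu_0\in(\mu^0(E_1),2)$. Let $\om_\eps$ be the domains of Section \ref{sec5} associated with $\Theta$. Then \eqref{main} gives \eqref{univ} for small $\eps$. The uniqueness and the non degeneracy follow from Proposition \ref{max} and Lemma \ref{param}.

By the choice of $c$, the maximizers with energy in $I$ have $\lm=-S_\pm'>8\pi$. So $E_{8\pi}\le E_1$ by {\bf (MVP2)}, and $\om_\eps$ is of second kind.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
Assign the smooth pieces of $f$ alternately to $f_+$ and $f_-$. Since $f'$ jumps upwards, a smooth extension of a piece lies strictly below $f$ just beyond each corner. So we can complete $f_\pm$ to smooth functions on $I$ such that $f=\max\{f_+,f_-\}$, and such that $f_+-f_-$ vanishes exactly at the corners, with nonzero derivative. The resulting sequence of arcs, inflection points and corners is stable under small $C^3$ perturbations of $f_\pm$. Now apply Theorem \ref{thm1} with $k=3$.
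\end{proof}

\section{\bf The proof of Theorem \ref{thm2}.}\label{sec7}

Let $T$ be a large number. In Section \ref{sec5} we choose
$$
x_j=c_++ie^{-jT/2},\quad k_j=\tfrac12\quad(j=1,\dots,g),\qquad a=T^3,\qquad b=2T^3 .
$$
Let $L(x)=\log(1+e^x)$. We parametrize $m\in(\frac12,1)$ by $m=L'(\tau)$, $\tau>0$, and we put $\xi=2m-1=\tanh(\tau/2)$. Then $\mu=8m(1-m)=8L''(\tau)$ and $\mu\,\partial_\mu=-\xi^{-1}\partial_\tau$. Moreover $-\log(1-y_jm)=A_{jT}(\tau)$, where
$$A_t(\tau)=L(\tau)-L(\tau-t)\in(0,t).$$
For large $T$ we therefore have
\begin{equation}\label{side}
\Theta(1-m)-\Theta(m)\ge T^3\xi-\frac12\sum_{j=1}^g(jT)^2\ge1\qquad\text{if }\tfrac18\le\xi\le1 .
\end{equation}
We will need the function
$$
\ell:=-\mu\,\partial_\mu\Theta(m_+(\mu))=T^3\ell_0+\sum_{j=1}^g\ell_{jT},
$$
where
$$
\ell_0=\frac{1-\xi^2}4\Big(2-\frac1\xi\Big),\qquad\ell_t=\frac{A_tA_t'}{\xi}\quad(t>0).
$$
Here and in the next lemma primes on $A_t$ and on the functions $\ell$ denote derivatives in $\tau$. Let $\tau_1$ be the point at which $\xi=\frac14$.

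\begin{lemma}\label{count}
For large $T$ we have $\ell(\tau_1)<0<\ell'(\tau_1)$. The function $\ell'$ has exactly $2g+1$ zeros in $[\tau_1,+\infty)$, they are simple, and $\limsup_{\tau\to+\infty}e^\tau\ell'(\tau)<0$.
\end{lemma}

\begin{proof}
We have $\ell_0(\tau_1)<0$ and
$$\ell_0'=\tfrac18(1-\xi^2)(\xi^{-2}+1-4\xi).$$
The last factor has negative derivative in $\xi$, is positive at $\xi=\frac14$, and equals $-2$ at $\xi=1$. So $\ell_0'$ has exactly one zero, which is simple and lies beyond $\tau_1$. Also $\ell_0'\sim-e^{-\tau}$ and $\ell_0''\sim e^{-\tau}$ as $\tau\to+\infty$. This settles the case $g=0$.

Let $g\ge1$. Put $x=\tau-t$ and $\alpha=\tau-L(x)=t-L(-x)$, so that $A_t=\alpha+L(-\tau)$. For $\tau\ge\tau_1$, up to errors $O\big((1+\min\{\tau,t\})e^{-\tau}\big)$, we have
\begin{equation}\label{lt}
\begin{aligned}
\ell_t'&=L'(-x)^2-\alpha L''(x),\\
\ell_t''&=-3L'(-x)L''(x)+\alpha L''(x)\tanh(x/2).
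\end{aligned}
\end{equation}
Below, $o(1)$ refers to $T\to+\infty$ and is uniform in each range of $\tau$.

\smallskip
{\it (a) $\tau_1\le\tau\le2\log T$.} Here $\ell_{jT}'$ and $\ell_{jT}''$ are bounded, and so is $\ell_{jT}(\tau_1)$, while $T^3e^{-\tau}\ge T$. So the term $T^3\ell_0$ dominates. We get $\ell(\tau_1)<0<\ell'(\tau_1)$, exactly one zero of $\ell'$, which is simple, and $\ell'(2\log T)<0$.

\smallskip
{\it (b) $2\log T\le\tau\le T/2$.} Here
$$
\ell'=g-T^3e^{-\tau}(1+o(1))+o(1),\qquad \ell''=T^3e^{-\tau}(1+o(1))+o(1).
$$
At any zero of $\ell'$ we have $\ell''=g+o(1)>0$. Since $\ell'(T/2)>0$, there is exactly one zero.

\smallskip
{\it (c) $|\tau-jT|\le T/2$, where $1\le j\le g$.} Let $x$ and $\alpha$ refer to $t=jT$. Then $\alpha\ge T/2-1$, and
$$
\ell'=g-j+L'(-x)^2-\alpha L''(x)+o(1),\qquad \ell''=\ell''_{jT}+o(1).
$$
Thus $\ell'>0$ at $x=-T/2$ and $\ell'<0$ at $x=0$. If $j<g$, then $\ell'>0$ at $x=T/2$.

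At a zero of $\ell'$ the product $\alpha L''(x)$ is bounded, so $|x|\to+\infty$ as $T\to+\infty$. By \eqref{lt}, at such a zero
$$
\ell''=-(g-j+1)+o(1)\quad\text{if }x<0,\qquad \ell''=g-j+o(1)\quad\text{if }x>0 .
$$
So there is exactly one zero with $x<0$. For $j<g$ there is also exactly one with $x>0$. All these zeros are simple.

\smallskip
{\it (d) $\tau\ge gT$.} For every $t=jT$ we now have $x\ge0$ and $\alpha\ge t-1$. Moreover $L'(-x)^2\le L''(x)$ and $L''(x)\ge e^{-x}/4$. So \eqref{lt} gives $\ell_t'\le-e^{-\tau}$. Since $\ell_0'<0$ here, we have $\ell'\le-e^{-\tau}$.

\smallskip
The total number of zeros is $1+1+2(g-1)+1=2g+1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm2}]
Fix $T$ such that \eqref{side} and Lemma \ref{count} hold. Let $E_1=\ee(\frac9{16})$, which corresponds to $\xi=\frac18$, and fix $\mu_0\in(\mu^0(E_1),2)$. Let $\om=\om_\eps$ have $g$ holes, with $\eps$ small.

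By \eqref{main} and \eqref{side}, $S_+>S_-$ on $[E_1,+\infty)$. By Proposition \ref{max} and Lemma \ref{param}, for $E\ge E_1$ the maximizer is unique, non degenerate, and given by $u^+_{\om,\mu(E)}$. It depends analytically on $E$, and $d\mu/dE<0$.

Let $\mu_1=8L''(\tau_1)$, and let $E_2$ be the energy of $u^+_{\om,\mu_1}$. For small $\eps$ we have $E_2>E_1$. By \eqref{lamR} and Proposition \ref{first}, the mass on the branch $u^+$ satisfies
$$
\frac{\lm(\mu)-8\pi}{8\pi\eps}\to\ell\quad\text{in }C^2([0,\mu_1]),
$$
where $\ell$ is regarded as a function of $\mu$.

Now $d\ell/d\mu=-\ell'(\tau)/(\xi\mu)$, and $\mu\sim8e^{-\tau}$ as $\tau\to+\infty$. By Lemma \ref{count}, $d\ell/d\mu$ is positive at $\mu=0$ and negative at $\mu_1$, and it has exactly $2g+1$ zeros in between, all simple. For small $\eps$ the same is true of $d\lm/d\mu$. Since
$$S''=-\frac{d\lm}{d\mu}\,\frac{d\mu}{dE},$$
the function $S''$ has exactly $2g+1$ zeros in $[E_2,+\infty)$. They are simple, $S''(E_2)<0$, and $S''>0$ for large $E$. Since $\lm(0)=8\pi$ and $d\lm/d\mu>0$ at $\mu=0$, we have $\lm(E)\to(8\pi)^+$ as $E\to+\infty$. In particular $\om$ is of second kind.

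Finally, $\ell(\tau_1)<0$ gives $\lm<8\pi$ at the energy $E_2$. By {\bf (MVP2)} this means that $E_2<E_{8\pi}$. On $(0,E_{8\pi})$ the maximizer is unique, non degenerate and analytic in $E$, and $S''<0$. The intervals $(0,E_{8\pi})$ and $(E_1,+\infty)$ overlap, so $(i)$, $(ii)$ and $(iii)$ hold on the whole half line.

The argument applies to every domain in $\mathcal O_r$ which satisfies \eqref{real}, with a threshold for $\eps$ independent of the choice. Hence the conclusions are stable under small $C^2$ perturbations of $\om$.
\end{proof}

\end{document}
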